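# Shrinking networks have only finitely many shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi, Haus and Mantegazza proved that no regular shrinker of the planar network flow has the shape of the letter Θ. We exclude all but finitely many shapes: every regular shrinker has at most 70 bounded regions. This proves a conjecture of Hättenschweiler. We also prove that every compact regular shrinker other than the circle is a polyhedral graph, that the bounded edges of all regular shrinkers lie in one fixed disc, and that only finitely many Gaussian densities occur.

## 1. Introduction

A *regular shrinker* is a connected, properly embedded network $\Gamma\subset\mathbb R^2$ with finitely many smooth edges and no free endpoints, whose edges satisfy $\vec\kappa+x^\perp=0$ and meet in threes at angles $2\pi/3$. We call its bounded complementary regions *cells* and its unbounded edges *rays*. We write $n_f$ for the number of corners of a cell $f$.

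### Previous results

- The shrinkers without junctions are the lines through the origin and the unit circle (Abresch–Langer [1]).
- Those with one cell were classified by Chen and Guo [6].
- There is no Θ-shaped shrinker (Baldi–Haus–Mantegazza [2]).
- There is exactly one shrinker with two cells, up to rotation (Chang–Lue [5]).

For more cells there are numerical examples, collected in the appendix of [8]. Hättenschweiler [7, Conjecture 3.26] conjectured that the number of cells is universally bounded. This is the open problem with which [2] ends; see also [4]. To my knowledge no bound was known, even for compact shrinkers.

### New results

**Theorem A.** *A regular shrinker with $m$ rays satisfies*
$$m+\sum_{\text{cells }f}(6-n_f)\le 70,$$
*and each term of the sum is at least $1$. In particular it has at most $70$ cells and at most $138$ junctions. Only finitely many topological types of regular shrinkers exist, compact or not.*

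**Theorem B.** *A compact regular shrinker other than the circle is a simple $3$-connected graph. Equivalently, by Steinitz's theorem, it is isomorphic to the edge graph of a convex polyhedron.*

The main theorem of [2] is the case of two junctions in Theorem B.

**Theorem C.** *There is $R_*<\infty$ such that every bounded edge of every regular shrinker lies in the disc $B_{R_*}$. The Gaussian density $(2\pi)^{-1/2}\int_\Gamma e^{-|x|^2/2}\,ds$ takes only finitely many values on regular shrinkers. Up to continuous deformation through regular shrinkers, there are only finitely many regular shrinkers.*

The constant $70$ is presumably not sharp, and $R_*$ is not explicit. We do not prove the stronger conjecture that there are finitely many shrinkers up to rotation. Theorem C reduces it to excluding continuous families.

### Results used

Theorem A is proved from scratch. Theorems B and C use the following facts about solutions of $\vec\kappa+x^\perp=0$, in polar coordinates $(r,\theta)$.

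**(AL)** ([1]; see [2, Proposition 2.2].) On a non-radial solution other than the unit circle, the values of $\theta$ at consecutive critical points of $r$ differ by more than $\pi/2$.

**(BHM)** ([2, Lemma 3.1].) Suppose $r$ increases along a counterclockwise arc whose initial tangent makes an angle at most $\pi/3$ with the position vector. Then $\theta$ varies by less than $\pi/2$ on the arc.

Theorem C also uses three standard facts of real analytic geometry [3, 9].

- *The Łojasiewicz inequality.* If $F$ is analytic, then $|F-F(z_0)|^{\gamma}\le C|\nabla F|$ near $z_0$ for some $\gamma\in(0,1)$.
- *Curve selection.* A point in the closure of a semianalytic set $S$ equals $c(0)$ for an analytic curve with $c(t)\in S$ for $t>0$.
- A relatively compact subanalytic set has finitely many path components.

## 2. The geometry of cells

Let $\phi$ be the angle of the tangent of an oriented edge, and put $\psi=\phi-\theta$. The shrinker equation reads
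$$d\phi=r^2\,d\theta .$$
An edge is either *radial*, meaning contained in a line through $0$, or nowhere tangent to the radial direction. Unless stated otherwise, non-radial edges are oriented counterclockwise, so $0<\psi<\pi$. As in [5, 6],
$$\frac{dr}{d\theta}=r\cot\psi,\qquad \frac{d\psi}{d\theta}=r^2-1,\qquad E:=w(r)\sin\psi=\text{const},\qquad w(r):=re^{-r^2/2}. \tag{1}$$
We call $E$ the *energy*; radial edges have energy $0$. The function $w$ increases on $[0,1]$ and decreases to $0$ on $[1,\infty)$. Hence rays are radial.

For a counterclockwise arc we write $T=\int r^2d\theta$. This is twice the area of the sector the arc subtends at $0$.

A shrinker with no vertex away from $0$ is a line, the circle or the standard triod. We exclude these from now on.

A cell $f$ is simply connected. Green's formula and the theorem of turning tangents, applied to its boundary walk, give
$$2|f|+\frac\pi3n_f=2\pi .\tag{2}$$
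Thus $n_f\le5$ and $\pi/6\le|f|\le\pi$.

**Lemma 1.** *If $0\in f$, then $f=\{r<\tau(\theta)\}$. If $0\notin f$, then*
$$f=\{\theta_0<\theta<\theta_1,\ \sigma(\theta)<r<\tau(\theta)\}.$$
*The graph of $\tau$, called the* roof, *is a union of non-radial edges. So is the graph of $\sigma$, called the* floor, *except that $\sigma\equiv0$ when $0\in\partial f$. At their interior corners, $\psi$ jumps by $+\pi/3$ on the roof and by $-\pi/3$ on the floor.*

*If $0\notin f$, the roof starts with $\psi\le\pi/3$ and ends with $\psi\ge2\pi/3$. Equality holds exactly when $f$ has a radial side at that end.*

*Proof.* Follow $\psi=\phi-\theta$ along the positively oriented boundary walk. On an edge, $\psi$ either avoids $\pi\mathbb Z$ or is constant. At a corner away from $0$ it increases by $\pi/3$. At a passage through $0$, with $\theta$ continued through $f$, it increases by $\pi$, from an odd to an even multiple of $\pi$. So multiples of $\pi$ are crossed only upwards.

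If $0\in f$, the total change of $\psi$ is $0$. No multiple of $\pi$ is then met, and $\theta$ is monotone.

If $0\notin f$, the total change is $2\pi$. The walk then consists of one arc on which $\theta$ increases, one arc on which it decreases (or one passage through $0$), and at most two radial sides between them. The remaining assertions follow from the size of the jumps. ∎

The star-shapedness in the next lemma is due to Chang and Lue [5, Lemma 3.1].

**Lemma 2.** *The union of the closed cells is the closure of a domain $\Omega=\{r<\varrho(\theta)\}$ bounded by a cycle of non-radial edges. At each vertex of $\partial\Omega$, the third edge is either an outward ray or enters $\Omega$. Call the vertices of the second kind* valleys, *and let $p$ be their number. Then*
$$m+\sum_f(6-n_f)=6+p.\tag{3}$$
*At a valley, the inner edge makes an angle less than $\pi/3$ with the inward radial direction.*

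*Proof.* The union $\Gamma_0$ of the closed non-radial edges is compact, avoids $0$, and contains every vertex other than $0$. Through each of its points it continues both clockwise and counterclockwise. Hence it meets every half-line from $0$, and $\varrho(\theta)=\max\{r:(r,\theta)\in\Gamma_0\}$ is continuous.

All bounded edges lie in $\overline\Omega$, so the edges outside $\overline\Omega$ are exactly the rays. The interior angle of $\Omega$ is $2\pi/3$ at the base of a ray and $4\pi/3$ at a valley. Thus $2|\Omega|=2\pi+(p-m)\pi/3$, and (2) gives (3). At a valley, the outward radial direction lies strictly between the two boundary edges, which gives the last assertion. ∎

The following is a maximum principle of Frankel type.

**Lemma 3.** *If $0\notin f$, then $\theta_1-\theta_0\le\pi$. The inequality is strict if $0\notin\overline f$ and $f$ has two radial sides.*

*Proof.* If $0\in\partial f$, the width is $\pi$ or $2\pi/3$. Otherwise, if the lemma fails, we may rotate so that $0<\sigma<\tau$ on $[0,\pi]$. Let $\Sigma$ be the floor over this interval.

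Choose $\mu>1$ such that $\mu\Sigma$ is still strictly below the roof. Take the least $\lambda>\mu$ for which $\Lambda\Sigma$ touches the roof, where $\Lambda=\operatorname{diag}(\mu,\lambda)$. The contact occurs at some $\theta\in(0,\pi)$. It is not at a corner of either curve, since $dr/d\theta$ jumps down on the roof and up on $\Lambda\Sigma$.

Let $d>0$ be the distance from $0$ to the common tangent line. The roof has curvature $d$ there. If $t$ is the unit tangent of $\Sigma$, then $\Lambda$ multiplies curvature by $\det\Lambda/|\Lambda t|^3$, and multiplies the distance from $0$ to the tangent line by $\det\Lambda/|\Lambda t|$. So $\Lambda\Sigma$ has curvature $d/|\Lambda t|^2<d$. It cannot touch the roof from inside. ∎

**The potential.** We have $E=e^{-r^2/2}\,x\wedge t$, and the three unit tangents leaving a vertex sum to zero. Hence $\sum_eE_e\,e$ is a real $1$-cycle. Let $u$ be its winding number.

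The function $u$ is constant on each region. For generic $x$, the value $u(x)$ is the sum of the energies of the edges crossed by $\{\lambda x:\lambda>1\}$. So $u$ is positive on cells, vanishes on unbounded regions, and drops by $E$ when an edge is crossed outwards.

## 3. A forbidden roof

**Lemma 4.** *Suppose $0\notin f$ and the roof of $f$ consists of four consecutive edges $e_0,e_1,e_2,e_3$. The following cannot all hold:*

1. *$\psi=\pi/3$ at a point $A\in e_0$ with $|A|\ge1$;*
2. *$\psi=\pi/3$ at a point $X\in e_1$;*
3. *$\psi=2\pi/3$ at a point $B\in e_3$.*

*Proof.* Suppose they hold, and take $X$ to be the first such point of $e_1$. There are three corners between $A$ and $B$, so (1) gives $\pi/3=\pi+T(A,B)-\Delta\theta$. By Lemma 3,
$$T(A,X)\le T(A,B)\le\pi/3.\tag{4}$$

Put $\theta(A)=0$. On $e_0$ after $A$ we have $\psi=\pi/3+T-\theta<2\pi/3$. The energy of $e_0$ is at most $\frac{\sqrt3}2w(1)$, so $e_0$ could enter the open unit disc only with $\psi\ge2\pi/3$. Hence $r\ge1$ and $\psi\ge\pi/3$ on the rest of $e_0$, and $e_1$ starts with $r\ge1$ and $\psi\ge2\pi/3$.

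Since $\psi$ decreases only where $r<1$, the edge $e_1$ has a first point $P$ with $|P|=1$. Write $\psi(P)=\pi-\beta$, where $0<\beta\le\pi/3$, and put $\vartheta=\theta(P)$. Then
$$T(A,P)=\pi/3-\beta+\vartheta.\tag{5}$$
Between $P$ and $X$ we have $r<1$ and $r^2e^{1-r^2}=\sin^2\beta/\sin^2\psi$.

Put $t=(1-r^2)/3$. From $e^{2t}\le\frac{1+t}{1-t}$ and $e^t\le\frac1{1-t}$ we get $1-r^2e^{1-r^2}\ge4t^2/(1-t)^2$. Equivalently,
$$\frac{r^2}{1-r^2}\ge\frac23\Big(\big(1-r^2e^{1-r^2}\big)^{-1/2}-1\Big).$$
Therefore
$$T(P,X)=\int_{\pi/3}^{\pi-\beta}\frac{r^2\,d\psi}{1-r^2}\ge\frac23\int_{\pi/3}^{\pi-\beta}\Big(\frac{\sin\psi}{\sqrt{\cos^2\beta-\cos^2\psi}}-1\Big)d\psi=\frac23(\beta+h),$$
where $h=\arcsin\frac1{2\cos\beta}-\frac\pi6\ge0$. With (4) and (5), this gives
$$\vartheta\le(\beta-2h)/3.\tag{6}$$

The sector under the roof from $A$ to $P$ is convex. It lies in the triangle bounded by the two radial lines and the tangent to $e_1$ at $P$. Since $\sin(\beta-\vartheta)\ge\sin\frac{2\beta}3\ge\frac23\sin\beta$,
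$$\frac\pi3-\beta+\vartheta\le\frac{\sin\beta\,\sin\vartheta}{\sin(\beta-\vartheta)}\le\frac32\vartheta .$$
Together with (6), this yields $7\beta\ge2\pi+2h$.

In particular $\beta>\pi/4$, so $h>\pi/12$. Then $\beta>13\pi/42$, so $\cos\beta<1/\sqrt3$ and $h>\pi/6$. This forces $\beta>\pi/3$, a contradiction. ∎

## 4. The area estimate

Call a point of a closed non-radial edge *marked* if $r\le1$ and $\psi\in\{\pi/3,2\pi/3\}$ there. A cell has area at least $\pi/6$, but this area could be spread along a long thin strip. The next proposition excludes this when the roof has a marked point.

**Proposition 5.** *If $0\notin f$ and a roof edge of $f$ has a marked point, then $|f\cap B_{\sqrt5}|\ge\pi/6$.*

*Proof.* Put $R=\sqrt5$ and $\rho=1/4$. Then
$$w(R)<0.19<\tfrac{\sqrt3}2w(\rho).\tag{7}$$
Assume that $|f\cap B_R|<\pi/6$. By (2), $\max\tau>R$. Call a component $J$ of $\{\tau>\rho\}\subset[\theta_0,\theta_1]$ *long* if $\tau$ exceeds $R$ on it.

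**Step 1. The roof over a long interval.** Move left from a maximum point of $\tau$ on a long interval $J$. Initially $\psi<\pi/2$ and $E<w(R)$. While $\psi<\pi/2$, each corner we pass lowers $\psi$, and hence lowers $E$.

By (1), $\psi$ can return to $\pi/2$ only at a point with $r\le1$ and $w(r)=E<w(R)$. Such a point has $r<\rho$. The same argument applies to the right of the maximum.

So on $J$ the function $\tau$ strictly increases and then strictly decreases, and $E<w(R)$ throughout. By (7), no marked point of the roof lies over $J$. Hence $J\neq[\theta_0,\theta_1]$, and $\tau=\rho$ at an end of $J$.

**Step 2. Slicing by circles.** After a reflection, suppose $\tau=\rho$ at the left end of $J$. For $\rho<r\le R$, let $\theta_-(r)<\beta(r)$ be the ends of the interval $\{\theta\in J:\tau>r\}$. Let $\alpha(r)$ be the first $\theta\ge\inf J$ with $\sigma(\theta)=r$, or $+\infty$ if there is none. Put
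$$\theta_+=\min(\alpha,\beta),\qquad \ell=\theta_+-\theta_->0 .$$

The arc of radius $r$ from $\theta_-$ to $\theta_+$ cuts $f$ in two. The outer piece $O_r$ consists of the points of $f$ radially above the arc, together with all points of $f$ with $\theta\ge\alpha(r)$ if $\alpha(r)<\beta(r)$. It shrinks as $r$ grows. Let $a(r)=2|f\setminus O_r|$, and let $j(r)$ be the number of corners of $f$ not on $\overline{O_r}$. Both are nondecreasing.

For all but finitely many exceptional $r$, the circle of radius $r$ avoids the vertices and is transverse to the edges. At $\rho$ and at exceptional radii we use right limits, and at $R$ left limits. Define $\chi_\pm\in(-\pi/2,\pi/2)$ by $r\theta_\pm'=\tan\chi_\pm$, and put
$$D=\chi_+-\chi_-,\qquad y=D-(r^2-1)\ell .$$
Between exceptional radii, (1) shows that $w\sin\chi_\pm$ are constant and
$$r\ell'=\tan\chi_+-\tan\chi_-,\qquad D'=(r^2-1)\ell',\qquad a'=2r\ell.$$

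Apply the theorem of turning tangents to $O_r$. The circular arc turns by $-\ell$, the two exterior angles at its ends sum to $\pi-D$, and the edges turn by $2|O_r|+r^2\ell$. This gives the first identity below, and (2) gives the second:
$$2|O_r|+\frac\pi3(n_f-j)=\pi+y,\qquad y=\pi-\frac\pi3j-a.\tag{8}$$
In particular, $y$ is decreasing.

The function $\ell$ can only jump upwards. A jump occurs only when $\alpha(r)$ reaches a local maximum of $\sigma$. Such a point is not a corner, so $\chi_+\to\pi/2$ there.

If $D<0$ on an interval between exceptional radii, the constancy of $w\sin\chi_\pm$ shows that its limit at the right end is negative. Then $\ell$ does not jump there, and $D$ can only jump downwards. So once $D$ is negative it stays negative. Thus there is $r_*\in[\rho,R]$ such that:

- on $(\rho,r_*)$ we have $r\ell'\ge D\ge0$;
- on $(r_*,R)$ we have $r\ell'\le D<0$, and $\ell$ is continuous.

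**Step 3. A lower bound for $\ell$.** Put
$$K(r)=\frac{e^{(r^2-1)/2}}r,\qquad I(r)=\int_r^R\frac{K(t)}t\,dt,\qquad Z=K+(r^2-1)I,\qquad I_1=I(1).$$
Then $Z'=2rI$, $Z(1)=1$ and $Z(R)=e^2/\sqrt5>3$. Also
$$1.15<I_1<2.\tag{9}$$
Indeed, the cubic Taylor polynomial of the exponential gives
$$I_1\ge\frac1{48}\int_1^{\sqrt5}\big(t^4+3t^2+15+29t^{-2}\big)dt=\frac2{\sqrt5}+\frac4{15}>1.15 .$$
For the upper bound, $K(t)/t$ is convex, so it is at most $e^2/5$ on $[1,R]$.

Let $r\ge1$ and $D(r)<0$. On $[r,R]$ we have $D'\le(t-1/t)D$, so $D/K$ is nonincreasing. Hence
$$0\le\ell(R)\le\ell(r)+D(r)I(r)/K(r).$$
The inequality $K\ell+ID\ge0$ is trivial when $D\ge0$. Therefore
$$Z\ell\ge-Iy\qquad\text{on }[1,R].\tag{10}$$

If $s<1$ and $y(s)\le0$, then $D<0$ on $[s,1)$, so $\ell$ decreases there. Also $y(1)<0$. By (10),
$$a(1)-a(s)\ge(1-s^2)\ell(1)\ge(1-s^2)I_1|y(1)|.\tag{11}$$

**Step 4. There is only one long interval.** Suppose $J_1<J_2$ are both long. Apply Step 2 to $J_2$, and its mirror image to $J_1$. The two outer pieces are disjoint and share no corner. By (2) and (8), $y_1+y_2\le0$.

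So one of them has $y(\rho)\le0$. For that one, (8) and (11) give
$$|y(1)|\ge a(1)-a(\rho)\ge\tfrac{15}{16}I_1|y(1)|>0,$$
contradicting (9).

Thus $J$ is unique. Consequently $f\setminus O_r\subset\overline B_R$ for $r<R$, and our assumption gives
$$a(R)<\pi/3.$$
Choose $s\in[\rho,R]$ such that $j\le2$ on $(\rho,s)$ and $j\ge3$ on $(s,R)$.

**Step 5. Before the third corner.** Put
$$b=\frac\pi3-a,\qquad G=1-(r-\rho)^2,\qquad W=r\ell G-(r-\rho)b .$$
Consider $\rho<r<\min(s,1+\rho)$. There $G>0$ and $y\ge b>0$. We claim that $W\ge0$.

For $r<r_*$ we have $(r\ell)'\ge\ell+D\ge b+r^2\ell$. Hence
$$W'=(r\ell)'G-b\ge r^2\ell G-(r-\rho)^2b\ge rW.$$
Since $W(\rho)\ge0$ and $W$ only jumps upwards, the claim follows in this range. For $r>r_*$, the inequality $D<0$ gives $\ell G\ge(1-r^2)\ell>y\ge b$, so again $W\ge0$.

Now $(b/G)'=-2W/G^2\le0$, and $b$ only jumps downwards. So $b\le\frac\pi3G$. As $b\ge b(R)>0$, we conclude that $s\le1+\rho<R$ and
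$$a(s)\ge\frac\pi3(s-\rho)^2.\tag{12}$$

**Step 6. After the third corner.** On $[s,R]$ we have $y\le-a$. For $r\ge\max(s,1)$, inequality (10) gives $a'=2r\ell\ge aZ'/Z$, so $a/Z$ is nondecreasing.

Put $Q(s)=1+I_1(s^2-1)$. If $s\ge1$, then $Z(s)\le Q(s)$, because $Z'\le2rI_1$ on $[1,R]$. If $s<1$, then (11) gives $a(s)\le Q(s)a(1)$. In both cases $Q(s)\geq 0$ and
$$a(s)\le Q(s)\frac{a(R)}{Z(R)}\le\frac\pi9Q(s).$$
By (12), it follows that $3(s-\frac14)^2\le Q(s)$. However, (9) gives
$$3\big(s-\tfrac14\big)^2-Q(s)\ge\begin{cases}1.85s^2-1.5s+0.3375,&s\le1,\\ s^2-1.5s+1.1875,&s\ge1.\end{cases}$$
Both quadratics have negative discriminant, so they are positive. This is a contradiction. ∎

## 5. Proof of Theorem A

By (3), it suffices to show that $p\le64$. We follow disjoint paths inwards from the valleys and count their possible endpoints.

Let $\mathcal V$ be the set of vertices other than $0$ and the bases of rays. For each $v\in\mathcal V$, choose an edge $d(v)$ leaving $v$ at an angle at most $\pi/3$ with the inward radial direction. Call $v$ *terminal* if the closed edge $d(v)$ contains $0$ or a marked point.

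**There are at least $p$ terminal vertices.** Let $v\in\mathcal V$ be non-terminal. Follow $d(v)$ from $v$, and let $\chi$ be the angle with the inward radial direction. The quantity $w(r)\sin\chi$ is constant. So while $r>1$, the angle $\chi$ strictly decreases or is identically zero. While $r\le1$, it cannot equal $\pi/3$, since there is no marked point.

Hence $d(v)$ ends at a vertex $v'$ with $0<|v'|<|v|$. It leaves $v'$ at an angle less than $\pi/3$ with the outward radial direction. At most one edge at $v'$ has this property, and at the base of a ray only the ray has it. Thus $v'\in\mathcal V$, and the map $v\mapsto v'$ is injective.

No valley is of the form $v'$. Otherwise Lemma 2 would give $d(v)\subset\partial\Omega$. Then $v$ would itself be a valley, and $d(v)$ would be its inner edge, a contradiction.

Iterating $v\mapsto v'$ from the $p$ valleys therefore leads to $p$ distinct terminal vertices.

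**Counting terminal vertices.** Let $v$ be terminal with $0\notin d(v)$. The inward radial direction at $v$ points into a cell $f$. The vertex $v$ is an interior corner of the roof of $f$, and $d(v)$ is a roof edge with a marked point. Assign $v$ to $f$.

*A cell with $0\notin\overline f$ receives at most two vertices.* Suppose it receives three. Since $n_f\le5$, it has no radial side, and its roof has four edges $e_0,\dots,e_3$ separated by terminal vertices $v_1,v_2,v_3$. After a reflection, $d(v_2)=e_1$.

The edge $e_1$ has a marked point and ends with $\psi\le\pi/3$, so $\psi=\pi/3$ somewhere on it. The edge $e_0$ starts with $\psi<\pi/3$. If $d(v_1)=e_0$, it has a marked point. If $d(v_1)=e_1$, it ends with $\psi\ge\pi/3$. In either case $e_0$ has a first point with $\psi=\pi/3$, and $r\ge1$ there by (1). Symmetrically, $\psi=2\pi/3$ somewhere on $e_3$. This contradicts Lemma 4.

By Proposition 5, each cell that does not contain $0$ and receives a vertex occupies area at least $\pi/6$ in $B_{\sqrt5}$. So there are at most $30$ such cells. There are three cases.

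- *The origin lies in a cell.* This cell receives at most $5$ vertices. It has positive area in $B_{\sqrt5}$, so at most $29$ other cells receive any. Thus $p\le5+2\cdot29=63$.
- *The origin is interior to an edge.* At most $2$ terminal vertices are unassigned. The two cells along this edge receive at most $3$ each. Thus $p\le2+(2\cdot30+2)=64$.
- *The origin is a vertex.* At most $3$ terminal vertices are unassigned. A cell with a corner at $0$ has at most $2$ interior roof corners. Thus $p\le3+2\cdot30=63$.

This proves the inequality. If there are $N$ cells, Euler's formula gives $2N+m-2\le138$ junctions. ∎

## 6. Proof of Theorem B

**Lemma 6.** *If $0\notin f$ and the roof of $f$ is a single edge, then $T(\mathrm{roof})<4\pi/3$. In particular, as shown in [2], a cell with at most two corners contains $0$.*

*Proof.* By Lemmas 1 and 3 and (AL), $r$ has exactly one critical point on the roof, a maximum. Extend the edge backwards as a solution of (1), up to the preceding minimum of $r$.

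Between this minimum and the start of the roof there is a point with $\psi=\pi/3$. From that point to the maximum, (BHM) gives $T=\Delta\psi+\Delta\theta<\pi/6+\pi/2$. The descending part is symmetric. The last assertion follows from (2) and $2|f|\le T(\mathrm{roof})$. ∎

Let $\Gamma$ be compact. By Lemmas 1–3, every region is bounded by a Jordan curve. So $\Gamma$ has no bridge, and the three regions at a vertex are distinct. We show that no two regions share two edges.

**Two cells.** Suppose cells $f$ and $g$ share two edges, with $u(f)\ge u(g)$. Shared edges are disjoint and $n_f,n_g\le5$. So $\overline f\cup\overline g$ encloses a Jordan domain $H$, bounded by one or two edges of $f$ and one or two edges of $g$. The domain $H$ has two angles $2\pi/3$, and its other angles are $4\pi/3$. Hence
$$2|H|\ge4\pi/3.\tag{13}$$

If $0\in H$, every half-line from $0$ meets $\overline f\cup\overline g$. Both cells then have width $\pi$, and their common edges are radial. This contradicts Lemma 3, so $0\notin H$.

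If $H$ had no reflex angle, it would be a cell with two corners, contrary to Lemma 6. If it had exactly one, the edge entering $H$ there would be a bridge. So it has two. Thus $g$ has five edges: two shared with $f$, two on $\partial H$, and one more.

From a generic point of $H$, radial motion in either direction reaches $\overline f\cup\overline g$. All cells touching $0$ have the same potential. Hence $u(g)<u\le u(f)$ on the cells in $H$.

It follows that the four edges of $g$ adjacent to $f$ or $H$ belong to its floor, so its roof is a single edge. It also follows that the edges of $f$ on $\partial H$ are roof edges or radial. Green's formula and Lemma 6 give
$$2|H|\le T(\text{floor of }g)<T(\text{roof of }g)<4\pi/3,$$
contradicting (13).

**A cell and the unbounded region.** Suppose a cell $f$ has two edges on $\partial\Omega$. They are non-adjacent roof edges. We claim that the roof of $f$ contains a *chord*, meaning an inner non-radial edge joining two valleys.

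If $0\in f$, this follows from $n_f\le5$. If $0\notin f$, the only other possibility is a roof $e_0,e_1,e_2,e_3$ with exactly $e_0$ and $e_3$ on $\partial\Omega$. By Lemma 2, $e_1$ then starts with $\psi>2\pi/3$ and $e_2$ ends with $\psi<\pi/3$. After a reflection, we may assume that $e_1$ ends with $\psi\le\pi/3$.

The edge $e_0$ goes from $\psi\le\pi/3$ to $\psi>\pi/3$, and its last point with $\psi=\pi/3$ has $r\ge1$. The edge $e_3$ goes from $\psi<2\pi/3$ to $\psi\ge2\pi/3$. All three conditions of Lemma 4 hold, which is impossible. This proves the claim.

Among all chords, choose one for which the cell $g$ just above it has least potential. The chord is the whole floor of $g$, and the first and last roof edges of $g$ lie on $\partial\Omega$. These two edges are distinct by Lemma 6. By the claim, the roof of $g$ contains a chord. The cell above that chord has smaller potential, a contradiction.

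**Conclusion.** By planar duality, $\Gamma$ is $3$-edge-connected. A $3$-edge-connected cubic multigraph is either Θ or a simple $3$-connected graph. The graph Θ has two cells with two corners each, and Lemma 6 would put $0$ in both. ∎

## 7. Proof of Theorem C

### A finite-dimensional model

Fix $L>1$. Suppose $\Gamma$ meets $\partial B_L$ transversally and away from its vertices, at angles $\theta_1<\dots<\theta_k$. Put $\delta_j=\theta_{j+1}-\theta_j$, where $\theta_{k+1}=\theta_1+2\pi$. Let $u_j$ be the potential on the arc from $\theta_j$ to $\theta_{j+1}$.

Every non-radial edge lies on a roof, so its angular width is at most $2\pi$. By (AL), it has at most five pieces on which $r$ is monotone. With Theorem A, this bounds the number and the lengths of the arcs of $\Gamma\cap\overline B_L$ in terms of $L$ alone.

The edges are geodesics of the analytic metric $e^{-|x|^2}dx^2$. We use the classical method of broken geodesics, with an extra variable that allows pieces to collapse. Choose $\varepsilon>0$ so small that $\exp_x^{-1}x'$ is analytic near $\{x,x'\in\overline B_L,\ |x-x'|\le\varepsilon\}$, and geodesics in $\overline B_L$ of Euclidean length at most $\varepsilon$ are uniquely minimizing.

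Cut the arcs into boundedly many pieces of length at most $\varepsilon$. Only finitely many abstract graphs arise. For each graph, let the variable $z$ consist of the positions of the interior nodes, the angles $\theta_j$ of the boundary nodes, and one unit vector $\xi$ for each piece. Define
$$F(z)=\sum_{\text{pieces }xx'}e^{-|x|^2/2}\,\langle\xi,\exp_x^{-1}x'\rangle .$$
This function is analytic near the compact parameter set, even where adjacent nodes coincide.

Represent $\Gamma$ by taking each $\xi$ to be the initial direction of its piece. Each summand is then maximal in $\xi$ and equals the weighted distance from $x$ to $x'$. So the first derivatives of $F$ are those of weighted length. They vanish at interior nodes, and $\partial F/\partial\theta_j$ is the signed energy $u_j-u_{j-1}$. Therefore
$$\nabla F=-\sum_ju_j\nabla\delta_j.\tag{14}$$

**Lemma 7.** *Let $F,\delta_1,\dots,\delta_l$ be analytic near $z_0$, with all $\delta_j(z_0)=0$. There is an integer $q\ge1$ with the following property. Every solution $(z,u)$ of (14) close enough to $(z_0,0)$, with all $u_j>0$ and all $\delta_j(z)>0$, satisfies*
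$$\sum_ju_j\delta_j\le\Big(\sum_ju_j\Big)^{1+1/q}.$$

*Proof.* By the Łojasiewicz inequality, choose $q$ so that $|F-F(z_0)|\le C|\nabla F|^{1+2/q}$ near $z_0$.

The solutions with $u_j,\delta_j>0$ that violate the conclusion form a semianalytic set. Suppose $(z_0,0)$ is in its closure. Curve selection gives an analytic curve $(z(t),u(t))$ starting at $(z_0,0)$ and lying in this set for $t>0$.

Each $u_j(t)$ and $\delta_j(t)$ vanishes at $0$ and has positive leading coefficient. So for some $c>0$ and all small $t>0$,
$$F(z_0)-F(z(t))=\sum_j\int_0^tu_j\,\delta_j'\ \ge\ c\sum_ju_j(t)\delta_j(t)>c\Big(\sum_ju_j(t)\Big)^{1+1/q}.$$
By (14), the left side is $O\big((\sum_ju_j)^{1+2/q}\big)$. This is a contradiction as $t\to0$. ∎

### The radius bound

Suppose there is a sequence of shrinkers with $\max_{\overline\Omega}r\to\infty$. By Theorem A, we may pass to a subsequence with a fixed graph, along which every energy converges and every vertex converges or tends to infinity.

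Recall that $w(r)\ge E$ on each edge. So we can fix $L\ge4$ such that the convergent vertices, and the edges with positive limiting energy, eventually lie in $B_{L-1}$. The edges meeting $\partial B_L$ then have energies tending to $0$, and the model above applies. After passing to a further subsequence, the subdivided graph and the set $\{j:u_j>0\}$ are fixed, and $z\to z_0$.

By Theorem A, $|\Omega|\le35\pi/3<|B_L|$. So $\partial B_L$ meets both $\Omega$ and its exterior. Thus some $u_j$ vanishes, while $\eta:=\max_ju_j>0$. The differences $|u_j-u_{j-1}|$ are the energies of the crossing edges. Hence $\eta\to0$, and some crossing edge has energy $E_0\ge\eta/k$.

Since $u$ is radially nonincreasing, $0\le u\le\eta$ outside $B_L$. So all edges there have energy at most $\eta$. Define $R_\eta>L$ by $w(R_\eta)=2\eta$. Then $R_\eta^2\sim2\log(1/\eta)$.

In the annulus $L\le r\le R_\eta$ we have $\sin\psi\le1/2$. At a vertex, some edge has $\sin\psi\ge\sqrt3/2$. So the annulus contains no vertex, and $\Gamma$ crosses it in $k$ arcs that are graphs over $r$.

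On each fixed annulus $L\le r\le M$ these arcs converge to radial segments. If $u_j>0$, the $j$th gap lies in a cell, so $\frac12\delta_j(M^2-L^2)\le\pi+o(1)$. As $M$ is arbitrary, $\delta_j\to0$. Lemma 7, applied to these indices, gives
$$\sum_ju_j\delta_j=O(\eta^{1+1/q}).\tag{15}$$

On the arc of energy $E_0$ we have $|d\theta/dr|\ge E_0/(rw)$. Moreover $(1/w)'=(r^2-1)/(rw)$. The definition of $u$ therefore gives
$$\sum_ju_j\delta_j=\int_{\Gamma\setminus B_L}E\,|d\theta|\ge E_0^2\int_L^{R_\eta}\frac{dr}{rw}\ge\frac{\eta^2}{k^2R_\eta^2}\Big(\frac1{2\eta}-\frac1{w(L)}\Big)\ge\frac{c\,\eta}{\log(1/\eta)} .$$
This contradicts (15), so $R_*$ exists.

### Densities and deformation classes

Take $L>R_*$. Only rays cross $\partial B_L$, so all $u_j$ vanish. By (14), every shrinker gives a critical point of one of finitely many analytic functions $F$, in a compact set.

By the Łojasiewicz inequality, each such $F$ has finitely many critical values on that set. The weighted length of $\Gamma$ is $F+m\int_L^\infty e^{-r^2/2}dr$, and $m\le70$. So there are finitely many Gaussian densities.

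Finally, consider the critical points at which all pieces have positive length, the vectors $\xi$ are their initial directions, and the pieces form an embedded graph in $\overline B_L$ meeting $\partial B_L$ only at the boundary nodes. They form a relatively compact subanalytic set, which has finitely many path components. Each such point gives a regular shrinker after radial half-lines are attached, and every regular shrinker under consideration arises this way. Hence there are finitely many deformation classes. ∎

## References

1. U. Abresch and J. Langer, *The normalized curve shortening flow and homothetic solutions*, J. Differential Geom. **23** (1986), 175–196.
2. P. Baldi, E. Haus and C. Mantegazza, *Non-existence of theta-shaped self-similarly shrinking networks moving by curvature*, Comm. Partial Differential Equations **43** (2018), 403–427. Numbering as in arXiv:1604.01284.
3. E. Bierstone and P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS **67** (1988), 5–42.
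4. J.-E. Chang, *Stability of regular shrinkers in the network flow*, arXiv:2107.04338.
5. J.-E. Chang and Y.-K. Lue, *Uniqueness of regular shrinkers with 2 closed regions*, arXiv:1901.10315.
6. X. Chen and J.-S. Guo, *Self-similar solutions of a 2-D multiple-phase curvature flow*, Phys. D **229** (2007), 22–34.
7. J. Hättenschweiler, *Mean curvature flow of networks with triple junctions in the plane*, Master's thesis, ETH Zürich, 2007.
8. C. Mantegazza, M. Novaga, A. Pluda and F. Schulze, *Evolution of networks with multiple junctions*, Astérisque **452** (2024).
9. J. Milnor, *Singular points of complex hypersurfaces*, Princeton University Press, 1968, §3; for the semianalytic case, S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS notes, 1965.
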